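\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of exponential condensation bounds]{A short proof of exponential condensation bounds in the Gross--Pitaevskii regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $N$ bosons on the unit torus in the Gross--Pitaevskii regime, Nam and Rademacher proved that the number of particles outside the condensate has a bounded exponential moment in every low-lying eigenstate. We give a short proof of this theorem, starting from the known bound on the first moment. No Bogoliubov transformation is used. We complete a square in the Hamiltonian and choose an exponential weight that commutes exactly with the main part of the operator being squared. The argument also covers low-energy spectral subspaces and Gibbs states.
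\end{abstract}

\maketitle

\section{Introduction}

In a cold dilute Bose gas, nearly all particles share a single one-body state, the condensate. Repulsion pushes some particles out of this state even at zero temperature, and it is natural to ask how their number is distributed.

In the Gross--Pitaevskii regime this number has a bounded mean \cite{BCCS}, and in fact an exponentially decaying tail \cite{NR}. The existing derivations of the second statement from the first require a long analysis of a renormalized Hamiltonian. The purpose of this paper is to replace that analysis by a few elementary estimates.

\subsection{Main results}

Let $v\in L^3(\mathbb R^3)$ be non-negative, compactly supported and spherically symmetric. Let $\Lambda=\mathbb R^3/\mathbb Z^3$, and let $V$ be the periodization of $N^2v(N\,\cdot)$. On the space $\fH=L^2_s(\Lambda^N)$ of symmetric functions we study
\begin{equation}
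H_N=\sum_{i=1}^N(-\Delta_i)+\sum_{1\le i<j\le N}V(x_i-x_j),\qquad E_N=\inf\sigma(H_N).
\end{equation}
This operator has compact resolvent and form domain $\fH\cap H^1(\Lambda^N)$. With $P$ the projection onto the constant function $u_0=1$, the number of excitations is $\cN_+=\sum_{i=1}^N(1-P_i)$. Throughout, $C$ denotes positive constants that depend only on $v$.

Lieb and Seiringer \cite{LS} showed that $\langle\cN_+\rangle=o(N)$ in the ground state. The optimal rate is due to Boccato, Brennecke, Cenatiempo and Schlein \cite[Theorem 1.1]{BCCS}. Let $\mathfrak a_0$ be the scattering length of $v$. They proved, for $N\ge N_0(v)$, that $|E_N-4\pi\mathfrak a_0N|\le C$, and that $\langle\psi,\cN_+\psi\rangle\le C(K+1)$ whenever $K>0$, $\|\psi\|=1$ and $\langle\psi,H_N\psi\rangle\le4\pi\mathfrak a_0N+K$. Choosing $K$ according to the energy of $\psi$ gives the form inequality
\begin{equation}\label{eq:BEC}
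\cN_+\le C\,(H_N-E_N+1)\qquad\text{for }N\ge N_0 .
\end{equation}
This is the only result on the Bose gas that we use without proof. From it we derive the following.

\begin{theorem}[Exponential bound at low energy]\label{thm:main}
There are $\kappa_0,C>0$, depending only on $v$, with the following property. If $\zeta\ge0$ and $\psi$ is a normalized vector in the range of $\one(H_N\le E_N+\zeta)$, then
\begin{equation}\label{eq:main}
\langle\psi,e^{\kappa\cN_+}\psi\rangle\le Ce^{C\kappa\zeta}\qquad\text{for all }0<\kappa\le\kappa_0 .
\end{equation}
\end{theorem}

For eigenfunctions and $\zeta=\mathcal O(1)$, this is the main theorem of Nam and Rademacher \cite[Theorem 1.1]{NR}.

\begin{remark}[Earlier proofs]
Exponential decay in the mean-field regime was obtained by Mitrouskas \cite{M} and by Mitrouskas and Pickl \cite{MP}. The proof in \cite{NR} conjugates $H_N$ with a generalized Bogoliubov transformation, expands the result, and estimates the double commutator of each term with $e^{\kappa\cN_+}$. Behrmann, Brennecke and Rademacher \cite{BBR} streamlined this method and extended it to trapped gases and to spectral subspaces. Their proof also rests on a commutator bound for the conjugated Hamiltonian. Both papers take \eqref{eq:BEC}, or its analogue in a trap, as an input.
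\end{remark}

Since \eqref{eq:main} is explicit in $\zeta$, it can be summed over the spectrum. This recovers the positive temperature result of \cite{NR}.

\begin{theorem}[Exponential bound for Gibbs states]\label{thm:gibbs}
For every $\beta>0$ there are $\kappa,C_\beta>0$, depending only on $v$ and $\beta$, such that
\[
\Tr\big[e^{\kappa\cN_+}e^{-\beta H_N}\big]\le C_\beta\Tr e^{-\beta H_N}.
\]
\end{theorem}

\subsection{Ideas of the proof}

As in \cite{NR}, we combine \eqref{eq:BEC} with an exponential weight in $\cN_+$, in the spirit of Combes and Thomas \cite{CT}. To estimate the probability of $\cN_+\ge n$ we use
\begin{equation}\label{eq:h}
h=\exp\big(\tau\min\{\cN_+,n\}\big),\qquad \tau>0\text{ small}.
\end{equation}

\medskip\noindent
\emph{Mean-field regime.} For a weak potential of fixed range, the terms of the Hamiltonian that change $\cN_+$ are bounded by $C(\cN_++1)$. Conjugation with $h$ is then a small perturbation, so $h\psi$ still has low energy when $\psi$ is a low-lying eigenfunction. By the analogue of \eqref{eq:BEC}, most of the mass of $h\psi$ lies in $\{\cN_+\le n/2\}$. Hence $\|h\psi\|\le Ce^{\tau n/2}$, which is the desired decay.

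\medskip\noindent
\emph{Gross--Pitaevskii regime.} Now low-energy states contain correlated pairs of high momentum that carry an energy of order $N$, and multiplication by $h$ disturbs them. We therefore use the weights
\[
W_\pm=e^{-T}h^{\pm1}e^{T},
\]
where $T$ creates such pairs out of the condensate. The main point is to include in $T$ only the momenta $|p|>n$, with the same $n$ as in \eqref{eq:h}. The omitted pairs carry an energy of order $n$, which we can afford after multiplication by $\tau$. In return, $T$ is of order one on $\{\cN_+\le n\}$, which is where $h$ varies. Thus $W_\pm$ is close to $h^{\pm1}$.

\begin{proposition}\label{prop:W}
There are $C>0$ and $n_0\ge N_0$, depending only on $v$, with the following property. Let $n$ be an integer with $n_0\le n\le N$, let $0<\tau\le1$, and define $h$ by \eqref{eq:h}. Then there are mutually inverse bounded operators $W_\pm$ on $\fH$ that preserve the form domain of $H_N$ and satisfy
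\begin{equation}\label{eq:W1}
W_\pm=h^{\pm1}(1+X_\pm),\qquad\|X_\pm\|\le C\tau .
\end{equation}
Moreover, for all $\phi$ in the form domain,
\begin{equation}\label{eq:W2}
\big|\langle W_+\phi,(H_N-E_N)W_-\phi\rangle-\langle\phi,(H_N-E_N)\phi\rangle\big|\le C\tau\,\langle\phi,(H_N-E_N+n)\phi\rangle .
\end{equation}
\end{proposition}

Several ingredients come from earlier work. Lemma \ref{lem:square} is a simple variant of an identity of Brooks \cite{Brooks}; related ways of completing the square appear in \cite{FS,NNRT,BBCO}. Solving the scattering equation directly on the torus follows \cite{HST}. The non-unitary operator $e^T$ goes back to Wu \cite{Wu}; see also \cite{GMS}. We pass from eigenfunctions to spectral subspaces by maximizing over the subspace, as in \cite{BBR}. To our knowledge, the weights $W_\pm$ and the coupling of the momentum cutoff to $n$ are new.

\medskip\noindent
\textbf{Structure of the paper.} Section \ref{sec:prel} contains the completion of the square and the estimates on $T$. Proposition \ref{prop:W} is proved in Section \ref{sec:prop}, and the two theorems in Section \ref{sec:thm}.

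\section{Preliminaries}\label{sec:prel}

For $p\in2\pi\mathbb Z^3$, let $a_p^*$ and $a_p$ be the creation and annihilation operators of the mode $e^{ip\cdot x}$, so that $[a_p,a_q^*]=\delta_{pq}$. All momentum sums run over $\Lambda_+^*=2\pi\mathbb Z^3\setminus\{0\}$. In position space we write
\[
b_x=\sum_pe^{ip\cdot x}a_p,\qquad\check a_x=a_0+b_x .
\]
Thus $\cN_+=\sum_pa_p^*a_p=\int_\Lambda b_x^*b_x\,dx$. On states with at most $N$ particles we have $\|a_0\|\le\sqrt N$. Note also that $\|V\|_1=\|v\|_1/N$.

\subsection{Completing the square}

Let $\omega$ be the minimizer of the strictly convex functional
\[
\int_\Lambda\big(2|\nabla\omega|^2+V(1-\omega)^2\big)
\]
among real functions in $H^1(\Lambda)$ with mean zero. By uniqueness $\omega$ is even, so $\omega(x)=\sum_p\omega_pe^{ip\cdot x}$ with $\omega_p=\omega_{-p}\in\mathbb R$. Put $f=1-\omega$ and $\mu=\int_\Lambda Vf$. The Euler--Lagrange equation is
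\begin{equation}\label{eq:EL}
2p^2\omega_p=\int_\Lambda V(x)f(x)e^{-ip\cdot x}\,dx,\qquad p\in\Lambda_+^* .
\end{equation}
It implies $2\sum_pp^2\omega_p^2=\int Vf\omega$, and therefore
\begin{equation}\label{eq:mu}
2\sum_pp^2\omega_p^2+\int_\Lambda Vf^2=\mu .
\end{equation}
So $\mu$ is the minimum of the functional, and the trial function $0$ gives $\int Vf^2\le\mu\le\|V\|_1$. By the Cauchy--Schwarz inequality, $\int V|f|\le\|V\|_1$. With \eqref{eq:EL} we get
\begin{equation}\label{eq:omega}
0\le\mu\le\frac CN,\qquad|\omega_p|\le\frac{C}{Np^2}.
\end{equation}

We define a map $\cA$ from the form domain of $H_N$ to the Hilbert space
\[
\fK=\ell^2\big(\Lambda_+^*;L^2_s(\Lambda^{N-1})\big)\oplus L^2\big(\Lambda^2;L^2_s(\Lambda^{N-2})\big).
\]
Its two components, functions of $p$ and of $(x,y)$ respectively, are
\begin{equation}\label{eq:A}
\cA\xi=\Big(|p|\big(a_p+\omega_pa_{-p}^*a_0^2\big)\xi,\ \sqrt{V(x-y)/2}\,\big(\check a_x\check a_y-f(x-y)a_0^2\big)\xi\Big).
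\end{equation}

\begin{lemma}\label{lem:square}
As quadratic forms on $\fH$,
\[
H_N=\cA^*\cA+G,\qquad G=(a_0^*)^2\Big(\frac\mu2-\sum_pp^2\omega_p^2\,a_p^*a_p\Big)a_0^2 .
\]
The operator $G$ commutes with $\cN_+$ and satisfies $\pm(G-\mu N^2/2)\le C(\cN_++1)$.
\end{lemma}

\begin{proof}
Let $\eta=a_0^2\xi$ and $I=\operatorname{Re}\sum_p2p^2\omega_p\langle\eta,a_pa_{-p}\xi\rangle$. The squared norm of the first component of $\cA\xi$ is
\[
\sum_pp^2\|a_p\xi\|^2+I+\sum_pp^2\omega_p^2\big(\|\eta\|^2+\|a_p\eta\|^2\big).
\]
By \eqref{eq:EL} we have $\iint(Vf)(x-y)\,\check a_x\check a_y\,dx\,dy=\mu a_0^2+\sum_p2p^2\omega_pa_pa_{-p}$. Hence the squared norm of the second component is
\[
\frac12\iint V(x-y)\|\check a_x\check a_y\xi\|^2\,dx\,dy-I-\mu\|\eta\|^2+\frac12\|\eta\|^2\int_\Lambda Vf^2 .
\]
Add the two expressions. Their first terms give $\langle\xi,H_N\xi\rangle$, the term $I$ cancels, and the coefficient of $\|\eta\|^2$ is $-\mu/2$ by \eqref{eq:mu}. This is the claimed identity. The bound on $G$ follows from \eqref{eq:omega} and $0\le N^2-(a_0^*)^2a_0^2\le2N(\cN_++1)$.
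\end{proof}

\subsection{Preliminary estimates}

Fix an integer $1\le n\le N$, and abbreviate
\[
\|\xi\|_n=\|(\cN_++n)^{1/2}\xi\| .
\]
Let $\varphi_p=\omega_p\one(|p|>n)$ and $\varphi(x)=\sum_p\varphi_pe^{ip\cdot x}$. From \eqref{eq:omega},
\begin{equation}\label{eq:phi}
|\varphi_p|\le\frac C{Nn^2},\qquad\sum_p\varphi_p^2\le\frac C{N^2n},\qquad\|\omega-\varphi\|_\infty\le\frac{Cn}N .
\end{equation}
The pair creation operator is
\[
T=\frac12\sum_p\varphi_p\,a_p^*a_{-p}^*a_0^2=\sum_{i<j}\varphi(x_i-x_j)P_iP_j .
\]
It preserves the total number of particles, and it preserves $H^1$ because $\varphi\in H^1(\Lambda)$. It raises $\cN_+$ by two, so it is nilpotent on each space $L^2_s(\Lambda^M)$. In particular, all power series in $T$ below are finite sums.

We let $T$ and $\cN_+$ act on $\fK$ pointwise in $p$ and $(x,y)$. To keep track of the annihilated particles, we set
\[
\cM=\cN_+\ \text{ on }\fH,\qquad\cM=(\cN_++1)\oplus(\cN_++2)\ \text{ on }\fK .
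\]
An operator $B$ \emph{raises $\cM$ by $d$} if $w(\cM)B=Bw(\cM+d)$ for all functions $w$. For example, $T$ raises $\cM$ by two on both spaces.

\begin{lemma}\label{lem:T}
There is an integer $n_0\ge N_0$, depending only on $v$, such that for $n_0\le n\le N$ and $k\ge0$,
\[
\frac1{k!}\,\big\|T^k\one(\cM\le n)\big\|\le C\,20^{-k}\qquad\text{on $\fH$ and on $\fK$}.
\]
\end{lemma}

\begin{proof}
Write $T=S^*a_0^2$ with $S=\frac12\sum_p\varphi_pa_pa_{-p}$. Let $s_m$ be the norm of $S^*\one(\cN_+\le m)$ on Fock space, with $s_{-1}=s_{-2}=0$. Taking adjoints shows that $\|S\one(\cN_+\le m)\|=s_{m-2}$. The identity
\[
SS^*=S^*S+\frac12\sum_p\varphi_p^2+\sum_p\varphi_p^2\,a_p^*a_p
\]
and \eqref{eq:phi} give $s_m^2\le s_{m-2}^2+C(n+m)/(Nn)^2$. Iterating this at most $m/2+1\le n+m$ times, we find $s_m\le C(n+m)/(Nn)$. Since $\|a_0^2\|\le N$ and $\cN_+\le\cM$, it follows that
\[
\|T\one(\cM\le m)\|\le C(1+m/n).
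\]
Using this with $m=n,n+2,\dots,n+2k-2$ yields, for some $C_0\ge1$ depending only on $v$,
\[
\frac1{k!}\,\big\|T^k\one(\cM\le n)\big\|\le\prod_{j=1}^kC_0\Big(\frac1j+\frac1n\Big).
\]
Choose $n_0\ge\max\{40C_0,N_0\}$. Every factor is at most $2C_0$, and those with $j\ge n_0$ are at most $1/20$.
\end{proof}

Next we isolate the main part of $\cA$. Define
\[
\cA_0\xi=\Big(|p|\,a_p\xi,\ \sqrt{V(x-y)/2}\;b_xb_y\xi\Big),\qquad\cC=e^{-T}\cA_0\,e^T .
\]
By the definition of $\cM$, we have $\cA_0w(\cM)=w(\cM)\cA_0$ for all functions $w$.

\begin{lemma}\label{lem:B}
We have $\cA=\cC+\cB_1+\cB_2+\cB_4$, where $\cB_d$ raises $\cM$ by $d$ and $\|\cB_d\xi\|\le C\|\xi\|_n$.
\end{lemma}

\begin{proof}
For $p\ne0$, the commutator $[a_p,T]=\varphi_pa_{-p}^*a_0^2$ commutes with $T$. Therefore
\begin{equation}\label{eq:conj}
e^{-T}a_pe^T=a_p+\varphi_pa_{-p}^*a_0^2 .
\end{equation}
The first component of $\cA-\cC$ is thus $\one(|p|\le n)|p|\,\omega_pa_{-p}^*a_0^2$. It raises $\cM$ by two, and \eqref{eq:omega} gives
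\[
\sum_{|p|\le n}p^2\omega_p^2\|a_{-p}^*a_0^2\xi\|^2\le C\sum_{|p|\le n}\frac{\|a_{-p}\xi\|^2+\|\xi\|^2}{p^2}\le C\|\xi\|_n^2 .
\]

In position space, \eqref{eq:conj} reads $e^{-T}b_xe^T=b_x+D_x$ with $D_x=\sum_p\varphi_pe^{ip\cdot x}a_{-p}^*a_0^2$. Since $[b_x,D_y]=\varphi(x-y)a_0^2$, we have
\begin{align*}
e^{-T}b_xb_ye^T&=b_xb_y+\varphi(x-y)a_0^2+D_xb_y+D_yb_x+D_xD_y,\\
\check a_x\check a_y-f(x-y)a_0^2&=b_xb_y+\omega(x-y)a_0^2+a_0(b_x+b_y).
\end{align*}
So the second component of $\cA-\cC$ is $\sqrt{V(x-y)/2}$ times
\begin{equation}\label{eq:diff}
a_0(b_x+b_y)+\Big[(\omega-\varphi)(x-y)a_0^2-D_xb_y-D_yb_x\Big]-D_xD_y .
\end{equation}
These three groups change $\cN_+$ by $-1$, $0$ and $2$, so they raise $\cM$ by $1$, $2$ and $4$. For $\eta$ with at most $N$ particles, \eqref{eq:phi} gives
\[
\|D_x\eta\|\le C\|(\cN_++1)^{1/2}\eta\|\le C\sqrt N\|\eta\|,\qquad\|\omega-\varphi\|_\infty\|a_0^2\eta\|\le Cn\|\eta\|\le C\sqrt N\|\eta\|_n .
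\]
Hence each term of \eqref{eq:diff}, applied to $\xi$, has norm at most $C\sqrt N(\|b_x\xi\|+\|b_y\xi\|+\|\xi\|_n)$. Square this, multiply by $V(x-y)$ and integrate. Since $N\|V\|_1=\|v\|_1$, the result is at most $C\|\xi\|_n^2$.
\end{proof}

\begin{lemma}\label{lem:energy}
For $N\ge n_0$ we have $\pm(G-E_N)\le C(\cN_++1)$ and
\begin{equation}\label{eq:coer}
\cA^*\cA+\cN_+\le C(H_N-E_N+1).
\end{equation}
\end{lemma}

\begin{proof}
In a ground state $\langle\cN_+\rangle\le C$ by \eqref{eq:BEC}, so Lemma \ref{lem:square} gives $E_N\ge\mu N^2/2-C$. For an upper bound, take $n=n_0$ and $\xi=e^{-T}u_0^{\otimes N}$. Then $\cC\xi=0$. The vector $T^ku_0^{\otimes N}$ has exactly $2k$ excitations, so $\|\xi\|\ge1$, and $\|\xi\|_{n_0}\le C$ by Lemma \ref{lem:T}. Lemmas \ref{lem:square} and \ref{lem:B} now give
\[
\langle\xi,(H_N-\mu N^2/2)\xi\rangle\le C\|\xi\|_{n_0}^2\le C\|\xi\|^2 .
\]
Thus $|E_N-\mu N^2/2|\le C$, and the first claim follows from Lemma \ref{lem:square}. It implies $\cA^*\cA\le H_N-E_N+C(\cN_++1)$, which together with \eqref{eq:BEC} gives \eqref{eq:coer}.
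\end{proof}

\section{Proof of Proposition \ref{prop:W}}\label{sec:prop}

On both $\fH$ and $\fK$, define
\[
h=\exp\big(\tau\min\{\cM,n\}\big),\qquad W_\pm=e^{-T}h^{\pm1}e^T,\qquad X_\pm=h^{\mp1}W_\pm-1 .
\]
The operators $W_\pm$ are bounded and mutually inverse, and they preserve the form domain of $H_N$. Fix a sign and write $h^{\pm1}=w(\cM)$. Since $\tau\le1$,
\begin{equation}\label{eq:ratio}
\Big|\frac{w(m)}{w(m')}-1\Big|\le e^{\tau|m-m'|}-1\le\tau e^{|m-m'|}.
\end{equation}

\subsection{Analysis of $X_\pm$}

Expand $e^{-T}$ and $e^T$, and move all functions of $\cM$ to the right. This gives
\[
X_\pm=\sum_{k\ge1}\frac{T^k}{k!}\sum_{j=0}^k(-1)^{k-j}\binom kj\Big(\frac{w(\cM+2j)}{w(\cM+2k)}-1\Big),
\]
where the term $-1$ could be inserted because $\sum_j(-1)^{k-j}\binom kj=0$ for $k\ge1$. The inner sum vanishes on $\{\cM\ge n\}$, since $w$ is constant there. By \eqref{eq:ratio}, its norm is at most $\tau(2e^2)^k$. Also, $T^k$ maps $\{\cM\le n\}$ into $\{\cM\le n+2k\}$. As $2e^2<20$, Lemma \ref{lem:T} yields
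\[
\big\|(\cM+n)^{1/2}X_\pm\big\|\le C\tau\sum_{k\ge1}(2n+2k)^{1/2}\Big(\frac{2e^2}{20}\Big)^k\le C\tau\sqrt n .
\]
In particular,
\begin{equation}\label{eq:X}
\|X_\pm\|\le C\tau\ \text{ on $\fH$ and on $\fK$},\qquad\|X_\pm\phi\|_n\le C\tau\|\phi\|_n\ \text{ for }\phi\in\fH .
\end{equation}
This proves \eqref{eq:W1}.

\subsection{Conclusion of Proposition \ref{prop:W}}

Conjugating the relation $\cA_0h^{\pm1}=h^{\pm1}\cA_0$ with $e^T$ gives the exact identity $\cC W_\pm=W_\pm\cC$. Combined with Lemma \ref{lem:B}, it shows that
\[
h^{\mp1}\cA W_\pm\phi=(1+X_\pm)\,\cC\phi+\sum_{d\in\{1,2,4\}}\cB_d\,\frac{w(\cM)}{w(\cM+d)}\,(1+X_\pm)\phi .
\]
By \eqref{eq:ratio}, \eqref{eq:X} and the bounds on $\cB_d$, we obtain
\begin{equation}\label{eq:AW}
\|h^{\mp1}\cA W_\pm\phi-\cA\phi\|\le C\tau\big(\|\cC\phi\|+\|\phi\|_n\big)\le C\tau\big(\|\cA\phi\|+\|\phi\|_n\big).
\end{equation}
Since $h$ is self-adjoint and commutes with $G$, Lemma \ref{lem:square} gives
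\begin{align*}
\langle W_+\phi,(H_N-E_N)W_-\phi\rangle={}&\langle h^{-1}\cA W_+\phi,\,h\cA W_-\phi\rangle\\
&+\langle(1+X_+)\phi,\,(G-E_N)(1+X_-)\phi\rangle .
\end{align*}
By \eqref{eq:AW}, the first term on the right differs from $\|\cA\phi\|^2$ by at most $C\tau(\|\cA\phi\|^2+\|\phi\|_n^2)$. Lemma \ref{lem:energy} implies $|\langle\xi,(G-E_N)\xi'\rangle|\le C\|\xi\|_n\|\xi'\|_n$. So by \eqref{eq:X}, the second term differs from $\langle\phi,(G-E_N)\phi\rangle$ by at most $C\tau\|\phi\|_n^2$. The two main terms add up to $\langle\phi,(H_N-E_N)\phi\rangle$, and \eqref{eq:coer} gives
\[
\|\cA\phi\|^2+\|\phi\|_n^2\le C\langle\phi,(H_N-E_N+n)\phi\rangle .
\]
This proves \eqref{eq:W2}.\qed

\section{Proof of the main theorems}\label{sec:thm}

\subsection{Proof of Theorem \ref{thm:main}}

Let $C_1\ge1$ be a constant for which \eqref{eq:BEC}, \eqref{eq:W1} and \eqref{eq:W2} hold, and fix $\tau=1/(32C_1^2)$. In particular $\|X_\pm\|\le1/4$. Let $\Pi=\one(H_N\le E_N+\zeta)$, and let $n_\zeta$ be the smallest integer not below $\max\{n_0,16C_1(4\zeta+1)\}$. We claim that
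\begin{equation}\label{eq:tail}
\|\one(\cN_+\ge n)\,\Pi\|\le5e^{-\tau n/2}\qquad\text{for all integers }n\ge n_\zeta .
\end{equation}
The left side vanishes if $n>N$, so we may assume $n\le N$ and use Proposition \ref{prop:W}.

Since $\Pi$ has finite rank, its range contains a unit vector $\psi_*$ with $\|h\psi_*\|=\|h\Pi\|$. Put $\phi=W_+\psi_*$. Then $\psi_*=W_-\phi$, and so
\begin{equation}\label{eq:hpsi}
h\psi_*=(1+X_-)\phi,\qquad\|h\Pi\|\le\tfrac54\|\phi\| .
\end{equation}
The vector $(H_N-E_N)\psi_*$ lies in the range of $\Pi$ and has norm at most $\zeta$. Therefore
\begin{align*}
|\langle W_+\phi,(H_N-E_N)W_-\phi\rangle|&=|\langle(1+X_+)\phi,\,h(H_N-E_N)\psi_*\rangle|\\
&\le\tfrac54\,\zeta\,\|\phi\|\,\|h\Pi\|\le2\zeta\|\phi\|^2 .
\end{align*}
Since $C_1\tau\le1/2$, inserting this in \eqref{eq:W2} gives $\langle\phi,(H_N-E_N)\phi\rangle\le(4\zeta+2C_1\tau n)\|\phi\|^2$. By \eqref{eq:BEC} and our choice of $\tau$ and $n_\zeta$,
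\[
\langle\phi,\cN_+\phi\rangle\le\big(C_1(4\zeta+1)+2C_1^2\tau n\big)\|\phi\|^2\le\frac n8\,\|\phi\|^2 .
\]
Markov's inequality now gives $\|\one(\cN_+>n/2)\phi\|\le\frac12\|\phi\|$. On the remaining part we use $\phi=h\psi_*-X_-\phi$, and find
\[
\|\phi\|\le\|\one(\cN_+\le n/2)\,h\psi_*\|+\tfrac14\|\phi\|+\tfrac12\|\phi\|\le e^{\tau n/2}+\tfrac34\|\phi\| .
\]
Thus $\|\phi\|\le4e^{\tau n/2}$, and $\|h\Pi\|\le5e^{\tau n/2}$ by \eqref{eq:hpsi}. Since $h=e^{\tau n}$ on $\{\cN_+\ge n\}$, this proves \eqref{eq:tail}.

Finally, let $\kappa_0=\tau/2$. For $0<\kappa\le\kappa_0$ and any unit vector $\psi$ in the range of $\Pi$, \eqref{eq:tail} gives
\[
\langle\psi,e^{\kappa\cN_+}\psi\rangle\le e^{\kappa n_\zeta}+25\sum_{n\ge n_\zeta}e^{(\kappa-\tau)n}\le Ce^{C\kappa\zeta}.
\]
This is \eqref{eq:main}.\qed

\subsection{Proof of Theorem \ref{thm:gibbs}}

Since $\cN_+\le N$, we may assume $N\ge n_0$. Choose $\kappa\le\kappa_0$ so small that $C\kappa\le\beta/2$ in \eqref{eq:main}. Summing \eqref{eq:main} over an eigenbasis of $H_N$, we get
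\[
\Tr\big[e^{\kappa\cN_+}e^{-\beta(H_N-E_N)}\big]\le C\Tr e^{-\beta(H_N-E_N)/2}.
\]
As $\Tr e^{-\beta(H_N-E_N)}\ge1$, it suffices to bound the right side uniformly in $N$. We use the first component of \eqref{eq:A}, then \eqref{eq:omega} and \eqref{eq:coer}, to obtain
\[
\sum_p|p|^{1/2}\|a_p\xi\|^2\le2\|\cA\xi\|^2+C\sum_p|p|^{-7/2}\|a_{-p}^*\xi\|^2\le C\langle\xi,(H_N-E_N+1)\xi\rangle .
\]
The min-max principle now gives
\[
\Tr e^{-\beta(H_N-E_N)/2}\le e^{\beta/2}\prod_{p\in\Lambda_+^*}\big(1-e^{-\beta|p|^{1/2}/(2C)}\big)^{-1}.
\]
The product is finite and does not depend on $N$.\qed

\end{document}
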